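\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}{Question}
\newtheorem{thmrm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\sgn}{sgn}

\title[Partition functions, factors of graphs, and odd cycles]{Log-concavity of vector partition functions, factors of graphs, and odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
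Barvinok asked whether the number of contingency tables is a log-concave function of the margins. Along lines this was recently proved by Leake and Mohammadi Yekta, for all unimodular systems. We settle the problem along lines without the unimodularity hypothesis: for any integer matrix and any direction, the partition functions with log-concave weights are all log-concave in that direction as soon as the lattice point counts in boxes have no internal zeros in that direction.

We deduce that in every graph the number of spanning subgraphs with prescribed degrees is strictly log-concave along arithmetic progressions with nonzero even step. In particular this holds for the numbers of $k$-factors, as $k$ ranges over the integers of a given parity. We also obtain log-concavity in even directions for symmetric contingency tables and for the Kostant partition functions of all classical root systems.

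Lastly, for every connected graph we determine exactly the directions in which Barvinok's two-point inequality holds for all log-concave edge weights.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We prove three results, one in each of the sections that follow. The first concerns an arbitrary integer matrix $A$, with rows indexed by a finite set $V$ and columns indexed by a finite set $E$. Given a log-concave weight $w_e:\Zbb\to\Rbb_{\ge 0}$ for each $e\in E$ (Definition~\ref{def:weight}), the corresponding {\em vector partition function\/} is
\[
K_w(b)=\sum_{x\in\Zbb^E,\ Ax=b}\ \prod_{e\in E}w_e(x_e),\qquad b\in\Zbb^V.
\]
If $A$ is the incidence matrix of a bipartite graph, $K_w(b)$ is a weighted count of contingency tables with margins $b$. Alexander Barvinok proved that counts of contingency tables are approximately log-concave in the margins, and asked whether they are exactly log-concave (\cite{Bar}). For two points and their midpoint, the inequality at stake is
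\begin{equation}\label{eq:main}
K_w(b)^2\ \ge\ K_w(b-v)\,K_w(b+v).
\end{equation}
The Lorentzian polynomials of Petter Br\"and\'en and June Huh (\cite{BH}), applied to tables in~\cite{BLP}, give access to this inequality for directions $v$ that change only two margins. Jonathan Leake and Maryam Mohammadi Yekta recently proved it in every direction, for lattice points in boxes, when $A$ is {\em unimodular\/} (\cite{LM}).

Unimodularity excludes some of the most familiar counting problems, among them the count of subgraphs with given degrees in most nonbipartite graphs. In such problems \eqref{eq:main} can fail for a crude reason: the fiber over $b$ may be empty although the fibers over $b-v$ and $b+v$ are not. It turns out that a direction in which gaps never occur is a direction in which nothing else can go wrong.

\begin{thmrm}\label{thm:I}
Let $A$ be an integer matrix and let $v\in\Zbb^V$. The following are equivalent.
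\begin{itemize}
\item For all log-concave weights and all $b$, the sequence $(K_w(b+jv))_{j\in\Zbb}$ is log-concave with no internal zeros.
\item This sequence has no internal zeros, for all $b$, whenever the weights are indicator functions of intervals.
\end{itemize}
\end{thmrm}

A fuller statement is given in Theorem~\ref{thm:crit}. Its proof rests on an induction in which one squares the size of a fiber. This device is not ours. P\'eter Csikv\'ari and Andr\'as Imolay introduced it for orientations of graphs (\cite[\S5]{CI}), and it was adapted to unimodular systems in~\cite{LM}. Our part is to isolate the property of the direction $v$ on which the induction runs, to observe that this property is also necessary, and then to decide when it holds for graphs.\smallskip

The second result is the main application. An {\em $f$-factor\/} of a graph $G=(V,E)$ is a set of edges having degree $f_i$ at each vertex $i$. We write $N_G(f)$ for the number of $f$-factors. Loops and multiple edges are allowed, and a loop contributes $2$ to the degree.

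\begin{thmrm}\label{thm:II}
Let $G$ be any finite graph and let $f,h\in\Zbb^V$, $h\ne0$. The sequence $(N_G(f+2jh))_{j\in\Zbb}$ has no internal zeros, and
\[
N_G(f)^2\ >\ N_G(f-2h)\,N_G(f+2h)\qquad\text{whenever } N_G(f)>0.
\]
\end{thmrm}

For instance, in every graph the numbers of $0$-factors, $2$-factors, $4$-factors,~\dots\ form a log-concave sequence, and so do the numbers of $1$-factors, $3$-factors, $5$-factors,~\dots. The absence of internal zeros is classical for these two sequences. For the first it follows from Julius Petersen's $2$-factor theorem (\cite{Pet}), and for the second it is a theorem of P.~Katerinis (\cite{Kat}). Theorem~\ref{thm:II} turns these existence statements into inequalities. In Theorem~\ref{thm:even} we allow log-concave weights and bidirected graphs. This covers symmetric contingency tables and the Kostant partition functions of types $B$, $C$, $D$ (Corollary~\ref{cor:kostant}).\smallskip

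The third result deals with directions that are not even. Write $h(U)=\sum_{i\in U}h_i$ for $U\subseteq V$. The degrees in a graph have even sum, so the relevant directions are those with $h(V)$ even.

\begin{thmrm}\label{thm:III}
Let $A$ be the incidence matrix of a connected graph, and let $h\in\Zbb^V$ with $h(V)$ even. Inequality~\eqref{eq:main} holds with $v=h$, for all log-concave weights and all~$b$, if and only if there is no partition $V=U\sqcup U'$ with $h(U)$ odd such that both $U$ and $U'$ induce connected nonbipartite subgraphs.
\end{thmrm}

This answers the two-point form of Barvinok's question, with weights, for all connected graphs. It also shows that the restriction to even steps cannot be relaxed for weighted complete graphs on six or more vertices (Corollary~\ref{cor:complete}). For factors, an inequality valid in all directions, with correction terms indexed by families of disjoint odd cycles, is proved in Proposition~\ref{prop:corr}.

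All these results concern points on a line. We prove nothing about the stronger form of Barvinok's question, which involves convex combinations of three or more points in general position.

\section{Vector partition functions}\label{S:vpf}

A sequence $(a_j)_{j\in\Zbb}$ of nonnegative real numbers is {\em log-concave\/} if $a_j^2\ge a_{j-1}a_{j+1}$ for all $j$. It has {\em no internal zeros\/} if its support is an interval of $\Zbb$, possibly empty.

\begin{defin}\label{def:weight}
A {\em log-concave weight\/} is a finitely supported log-concave sequence $w:\Zbb\to\Rbb_{\ge0}$ with no internal zeros.
\qede\end{defin}

The ratios $w(j+1)/w(j)$ are nonincreasing on the support of such a weight. Hence
\begin{equation}\label{eq:spread}
w(i)\,w(j)\ge w(i-1)\,w(j+1)\qquad\text{for all } i\le j.
\end{equation}

Fix an integer matrix $A$ with rows indexed by $V$ and columns indexed by $E$. For $u,y\in\Zbb^E$ we write $u\sqsubseteq y$ if every $u_e$ lies between $0$ and $y_e$, endpoints included.

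\begin{defin}\label{def:split}
Let $k\ge2$. A vector $v\in\Zbb^V$ is {\em $k$-splitting\/} for $A$ if for every $y\in\Zbb^E$ with $Ay=kv$ there exists $u\in\Zbb^E$ such that $u\sqsubseteq y$ and $Au=v$.
\qede\end{defin}

\begin{example}\label{ex:TU}
If $A$ is totally unimodular, then every $v$ is $k$-splitting for all $k$. The real solutions of $Au=v$ in the box between $0$ and $y$ form a polytope with integer vertices, and this polytope is nonempty because it contains $y/k$.
\qede\end{example}

\begin{theorem}\label{thm:crit}
Let $v\in\Zbb^V$.
\begin{enumerate}
\item Inequality~\eqref{eq:main} holds for all log-concave weights and all $b$ if and only if $v$ is $2$-splitting.
\item Assume that $v\ne0$ is $2$-splitting and that every $w_e$ is supported in $\{0,1\}$. Then \eqref{eq:main} is strict whenever $K_w(b)>0$.
\item If $v$ is $k$-splitting for all $k\ge2$, then the sequences $(K_w(b+jv))_j$ have no internal zeros. Conversely, if these sequences have no internal zeros whenever the weights are indicator functions of intervals, then $v$ is $k$-splitting for all $k\ge2$.
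\end{enumerate}
\end{theorem}

Theorem~\ref{thm:I} follows by combining (1) and (3).

We will compare the two sides of~\eqref{eq:main} by fixing the sum of two solutions and counting the possible differences. This leads to fibers of centrally symmetric boxes. For $r\in\Zbb^E$ and $c\in\Zbb^V$, let
\[
B_r=\{s\in\Zbb^E\ :\ |s_e|\le r_e \text{ and } s_e\equiv r_e \bmod 2 \text{ for all } e\},
\qquad
M_r(c)=\#\{s\in B_r : As=c\}.
\]
Note that $B_r$ is empty if some $r_e$ is negative. For $d\in\Zbb^E$, we denote by $|d|$ the vector with entries $|d_e|$. The next identity is the squaring step of~\cite{CI} and~\cite{LM}, in a form suited to our purposes.

\begin{lemma}\label{lem:square}
For all $r$ and $c$,
\[
M_r(c)^2-M_r(c)=\sum_{d\in\Zbb^E\smallsetminus\{0\},\ Ad=0}M_{r-|d|}(c).
\]
\end{lemma}

\begin{proof}
Let $s,s'\in B_r$ satisfy $As=As'=c$. Since $s\equiv s'\bmod 2$, the vectors $m=(s+s')/2$ and $d=(s-s')/2$ are integral. They satisfy $Am=c$ and $Ad=0$. For any integers $m_e,d_e$ we have
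\[
\max(|m_e+d_e|,|m_e-d_e|)=|m_e|+|d_e|,\qquad m_e\pm d_e\equiv m_e+|d_e| \bmod 2.
\]
Therefore $m+d$ and $m-d$ both belong to $B_r$ if and only if $m\in B_{r-|d|}$. Counting the pairs $(s,s')$ according to $d$ gives $M_r(c)^2=\sum_{Ad=0}M_{r-|d|}(c)$, and the term with $d=0$ is $M_r(c)$.
\end{proof}

\begin{prop}\label{prop:center}
Assume that $v$ is $2$-splitting. Then $M_r(2v)\le M_r(0)$ for all $r\in\Zbb^E$. The inequality is strict if $v\ne0$, $r\in\{0,1\}^E$, and $M_r(2v)>0$.
\end{prop}

\begin{proof}
Both sides vanish if $r$ has a negative entry. For $r\ge0$ we argue by induction on $\sum_e r_e$. Let $\alpha=M_r(2v)$ and $\beta=M_r(0)$. We may assume $\alpha\ge1$.

Choose $y\in B_r$ with $Ay=2v$, and then $u\sqsubseteq y$ with $Au=v$. The vector $s=y-2u$ satisfies $|s_e|\le|y_e|$ and $s_e\equiv y_e\bmod 2$ for all $e$, and $As=0$. Thus $\beta\ge1$. By Lemma~\ref{lem:square} and the induction hypothesis,
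\begin{equation}\label{eq:ind}
\alpha^2-\alpha=\sum_{d\ne0,\ Ad=0}M_{r-|d|}(2v)\ \le\ \sum_{d\ne0,\ Ad=0}M_{r-|d|}(0)=\beta^2-\beta.
\end{equation}
(For $r=0$ both sums vanish, so this includes the base of the induction.) The function $t^2-t$ is strictly increasing for $t\ge1$, hence $\alpha\le\beta$.

Now let $v\ne0$ and $r\in\{0,1\}^E$. Then $y\ne 0$, so $r\ne0$, so $0\notin B_r$. The vectors $s$ and $-s$ are therefore distinct, and $\beta\ge2$. This settles the case $\alpha=1$. If $\alpha\ge2$, some term $M_{r-|d|}(2v)$ in~\eqref{eq:ind} is positive. For this term $r-|d|\in\{0,1\}^E$, so $M_{r-|d|}(2v)<M_{r-|d|}(0)$ by induction. Then \eqref{eq:ind} is strict, and $\alpha<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $z\in\Zbb^E$. For $e\in E$ and an integer $\sigma\equiv z_e\bmod 2$, put
\[
g_{z,e}(\sigma)=w_e\Big(\frac{z_e+\sigma}2\Big)\,w_e\Big(\frac{z_e-\sigma}2\Big).
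\]
This function of $\sigma$ is even and finitely supported, and by~\eqref{eq:spread} it is nonincreasing in $|\sigma|$. For $r\in\Zbb_{\ge0}^E$ with $r\equiv z\bmod 2$, the number
\[
c_{z,r}=\prod_{e\in E}\big(g_{z,e}(r_e)-g_{z,e}(r_e+2)\big)
\]
is consequently nonnegative. Telescoping in each coordinate, we get
\[
\prod_{e\in E}g_{z,e}(s_e)=\sum_{r\,:\ s\in B_r}c_{z,r}\qquad\text{for all } s\equiv z\bmod 2.
\]
The map $(x,x')\mapsto(z,s)=(x+x',x-x')$ identifies the pairs such that $Ax=b+v$ and $Ax'=b-v$ with the pairs such that $z\equiv s\bmod 2$, $Az=2b$, and $As=2v$. Hence
\begin{equation}\label{eq:expand}
K_w(b+v)\,K_w(b-v)=\sum_{Az=2b}\ \ \sum_{r\ge0,\ r\equiv z \bmod 2}c_{z,r}\,M_r(2v).
\end{equation}
The coefficients $c_{z,r}$ do not depend on $v$, and only finitely many are nonzero. Subtracting \eqref{eq:expand} from the same identity with $v=0$ gives
\begin{equation}\label{eq:diff}
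K_w(b)^2-K_w(b+v)\,K_w(b-v)=\sum_{Az=2b}\ \ \sum_{r\ge0,\ r\equiv z\bmod 2}c_{z,r}\,\big(M_r(0)-M_r(2v)\big).
\end{equation}
If $v$ is $2$-splitting, all terms on the right are nonnegative by Proposition~\ref{prop:center}. This is the `if' part of~(1).

For (2), we may assume that the left-hand side of~\eqref{eq:expand} is positive. Then $c_{z,r}>0$ and $M_r(2v)>0$ for some pair $(z,r)$ in the sum. As $g_{z,e}(r_e)>0$ and $w_e$ is supported in $\{0,1\}$, we have $r_e\le1$ for all $e$. The corresponding term of~\eqref{eq:diff} is positive by Proposition~\ref{prop:center}.

Next assume that $v$ is $k$-splitting for all $k\ge 2$, and that $K_w(b)$ and $K_w(b+kv)$ are positive for some $k\ge2$. Choose solutions $x,x'$ of positive weight with $Ax=b$ and $Ax'=b+kv$. There is $u\sqsubseteq x'-x$ with $Au=v$. The vector $x+u$ has positive weight, since the support of each $w_e$ is an interval. So $K_w(b+v)>0$, and repeating this argument proves the first half of~(3).

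Finally, suppose that $v$ is not $k$-splitting for some $k\ge2$, and let $y$ be a vector for which the condition in Definition~\ref{def:split} fails. Let $w_e$ be the indicator function of the interval between $0$ and $y_e$. Then $K_w(0)>0$ and $K_w(kv)>0$, while $K_w(v)=0$. This proves the second half of~(3) and, for $k=2$, the `only if' part of~(1).
\end{proof}

\begin{remark}\label{rem:infinite}
We may also take $w_e$ to be the indicator function of $\Zbb_{\ge0}$, provided that all fibers $\{x\in\Zbb_{\ge0}^E: Ax=b\}$ are finite. Any finite set of values of $K_w$ is unchanged when the weights are truncated far enough out, so inequality~\eqref{eq:main} and the absence of internal zeros carry over.
\qede\end{remark}

\begin{example}\label{ex:small}
Let $A=(1\ \ 2)$. The numbers of nonnegative integer solutions of $Ax=b$, for $b=0,1,2,\dots$, are $1,1,2,2,3,3,\dots$. This sequence is not log-concave. Correspondingly, $v=1$ is not $2$-splitting, as $y=(0,1)$ shows. Both subsequences of step $2$ are log-concave, in agreement with the results of the next section.

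For $A=(3)$, the vector $v=1$ is vacuously $2$-splitting but is not $3$-splitting. The sequence $1,0,0,1,0,0,\dots$ satisfies~\eqref{eq:main} and has internal zeros. Thus the conditions in parts (1) and~(3) of Theorem~\ref{thm:crit} are different.
\qede\end{example}

\section{Factors of graphs}\label{S:factors}

Let $\epsilon_i$, $i\in V$, be the standard basis of $\Zbb^V$. The {\em incidence matrix\/} of a graph has a column $\epsilon_i+\epsilon_j$ for every edge with endpoints $i$ and $j$; in particular, a loop at $i$ gives the column $2\epsilon_i$. It costs nothing to allow signs and edges with a missing end.

\begin{defin}
An integer matrix is {\em bidirected\/} if in every column the absolute values of the entries add up to at most $2$.
\qede\end{defin}

\begin{theorem}\label{thm:even}
Let $A$ be bidirected. For all log-concave weights and all $b,h\in\Zbb^V$, the sequence $(K_w(b+2jh))_{j\in\Zbb}$ is log-concave with no internal zeros.
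\end{theorem}

By Theorem~\ref{thm:crit}, this follows from the next proposition. Its proof uses Petersen's theorem (\cite{Pet}): for $k\ge1$, every finite $2k$-regular graph has a $2$-factor. This remains true with loops and multiple edges. (Orient each component along an Euler tour, and replace every vertex by an outgoing and an incoming copy. The result is a $k$-regular bipartite graph, and any perfect matching in it yields a $2$-factor.)

\begin{prop}\label{prop:petersen}
If $A$ is bidirected and $h\in\Zbb^V$, then $2h$ is $k$-splitting for all $k\ge2$.
\end{prop}

\begin{proof}
Let $Ay=2kh$, and denote by $a_e$ the columns of $A$. For each $e$, take $|y_e|$ disjoint segments, said to be of type $e$. If $y_e\ne 0$, the vector $\sgn(y_e)a_e$ is a sum of at most two vectors of the form $\pm\epsilon_i$. We can therefore label the two ends of each segment of type $e$ by elements of $\{0\}\cup\{\pm\epsilon_i\}_{i\in V}$ adding up to $\sgn(y_e)a_e$. The sum of all the labels is $Ay=2kh$.

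We assemble the segments into a graph in three steps.
\begin{itemize}
\item For each $i$, glue ends labeled $\epsilon_i$ to ends labeled $-\epsilon_i$, in pairs, until one of the two kinds is used up. Exactly $2k|h_i|$ ends labeled $\pm\epsilon_i$ are left, and all of them carry the label $\sgn(h_i)\epsilon_i$.
\item Divide these ends into $|h_i|$ groups of $2k$ ends each. Identify the ends in each group to one point, which we call a {\em node}.
\item The total number of ends is even, and an even number has been used so far. Hence the number of ends labeled $0$ is even. Glue these in pairs.
\end{itemize}
We call {\em joints\/} the points created in the first and third steps. Each node has degree $2k$. Each joint has degree $2$, and the two labels meeting at a joint add up to $0$.

Discard the components that contain no node. In the other components, regard each maximal chain of segments linked through joints as a single edge. We obtain a $2k$-regular graph whose vertices are the nodes. By Petersen's theorem it has a $2$-factor (the empty one, if there are no nodes). Let $F$ be the set of segments that make up the edges of this $2$-factor, and put
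\[
u_e=\sgn(y_e)\cdot\#\{\text{segments of type $e$ in $F$}\}.
\]
Then $u\sqsubseteq y$, and $Au$ is the sum of the labels on the ends of the segments in $F$. At a joint, either both ends or neither belong to segments in $F$, so the joints contribute $0$. At each of the $|h_i|$ nodes associated with $i$, exactly two ends belong to segments in $F$, and they contribute $2\sgn(h_i)\epsilon_i$. It follows that $Au=2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
We have $N_G=K_w$, where $A$ is the incidence matrix of $G$ and each $w_e$ is the indicator function of $\{0,1\}$. By Proposition~\ref{prop:petersen}, parts (2) and~(3) of Theorem~\ref{thm:crit} apply with $v=2h$.
\end{proof}

\begin{corol}\label{cor:kfactors}
Let $G$ be a graph with at least one vertex, and let $n_k$ be the number of its $k$-factors. The sequences $n_0,n_2,n_4,\dots$ and $n_1,n_3,n_5,\dots$ have no internal zeros, and $n_k^2>n_{k-2}\,n_{k+2}$ whenever $n_k>0$. If $G$ is $2m$-regular, $k<m-1$, and $n_k>0$, then $n_k<n_{k+2}$.
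\end{corol}

\begin{proof}
The first assertions are Theorem~\ref{thm:II} with $h=(1,\dots,1)$. If $G$ is $2m$-regular, taking complements gives $n_j=n_{2m-j}$. Thus $n_k,n_{k+2},\dots,n_{2m-k}$ are all positive, and the ratios $\rho_j=n_{j+2}/n_j$ are strictly decreasing for $j=k,k+2,\dots,2m-k-2$. We have $k<2m-k-2$ and $\rho_k\,\rho_{2m-k-2}=1$, so $\rho_k>1$.
\end{proof}

\begin{corol}\label{cor:kostant}
Let $b,h\in\Zbb^n$. For each of the following functions $K$, the sequence $(K(b+2jh))_{j\in\Zbb}$ is log-concave with no internal zeros:
\begin{itemize}
\item the number of symmetric $n\times n$ matrices with nonnegative integer entries and given row sums, where any fixed set of entries may be required to vanish;
\item the Kostant partition function of the root system $B_n$, $C_n$, or $D_n$ in the standard coordinates, that is, the number of ways to write a vector as a nonnegative integer combination of the positive roots.
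\end{itemize}
\end{corol}

\begin{proof}
In the first case the columns of $A$ are of the form $\epsilon_i+\epsilon_j$ or $\epsilon_i$. In the second they are of the form $\epsilon_i\pm\epsilon_j$ with $i<j$, $\epsilon_i$, or $2\epsilon_i$. In both cases $A$ is bidirected and the fibers are finite, so Theorem~\ref{thm:even} and Remark~\ref{rem:infinite} apply.
\end{proof}

\begin{example}\label{ex:triangles}
The two parities in Corollary~\ref{cor:kfactors} cannot be merged, even for connected simple graphs. Take four disjoint triangles, choose a vertex $c$ of the first, and join $c$ by one edge to each of the other three. The triangles form the only $2$-factor. Removing $c$ leaves three components with an odd number of vertices, so there is no $1$-factor. Therefore $(n_0,n_1,n_2)=(1,0,1)$.
\qede\end{example}

\begin{example}
Theorem~\ref{thm:even} fails if larger columns are allowed. For $A=(1\ \ 3)$, the numbers of nonnegative integer solutions of $Ax=b$ for $b=0,2,4$ are $1,1,2$.
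\qede\end{example}

\section{Odd cycles}\label{S:odd}

From now on $A$ is the incidence matrix of a graph $G=(V,E)$. In Example~\ref{ex:triangles} the gap is caused by odd cycles that lie far enough apart. We show that this mechanism accounts for all directions in which~\eqref{eq:main} can fail.

\begin{defin}
Let $h\in\Zbb^V$ with $h(V)$ even. An {\em obstruction\/} for $h$ is a partition $V=U\sqcup U'$ such that $h(U)$ is odd and the induced subgraphs $G[U]$ and $G[U']$ are both connected and nonbipartite.
\qede\end{defin}

In view of Theorem~\ref{thm:crit}(1), Theorem~\ref{thm:III} is equivalent to the following statement.

\begin{theorem}\label{thm:obstr}
Assume that $G$ is connected and $h(V)$ is even. Then $h$ is $2$-splitting if and only if there is no obstruction for $h$.
\end{theorem}

\begin{proof}
Let $V=U\sqcup U'$ be an obstruction. As $G[U]$ is connected and nonbipartite, every $i\in U$ is the starting point of a closed walk of odd length in $G[U]$. The alternating sum of the columns of $A$ along this walk is $2\epsilon_i$. The same holds in $G[U']$. Hence there is $y\in\Zbb^E$ with $Ay=2h$ that vanishes on all edges between $U$ and $U'$. Any $u\sqsubseteq y$ also vanishes on these edges, so $\sum_{i\in U}(Au)_i$ is even. Since $h(U)$ is odd, $Au\ne h$. Thus $h$ is not $2$-splitting.

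Conversely, assume that there is no obstruction, and let $Ay=2h$. Let $\Gamma$ be the graph on $V$ with $|y_e|$ copies of each edge $e$. The degree of $i$ in $\Gamma$ is congruent to $(Ay)_i$ modulo~$2$, so all degrees are even. Let $W$ be the vertex set of a component of $\Gamma$. Adding the equations $(Ay)_i=2h_i$ over $i\in W$, we find
\begin{equation}\label{eq:parity}
h(W)=\sum_{e \text{ in } G[W]}y_e\ \equiv\ \#\{\text{edges of }\Gamma[W]\} \bmod 2.
\end{equation}
If $\Gamma[W]$ is bipartite and $W'$ is one of its two sides, adding the same equations over $W'$ shows that the sum in~\eqref{eq:parity} equals $2h(W')$. Therefore, if $h(W)$ is odd, then $\Gamma[W]$ is not bipartite, and neither is $G[W]$.

We claim that $h(W)$ is even for every component. Contract the vertex set of each component of $\Gamma$ to a point in $G$, and choose a spanning tree $T$ of the resulting connected graph. Removing an edge from $T$ determines a partition $V=U\sqcup U'$ into unions of components, with $G[U]$ and $G[U']$ connected. Suppose that $h(U)$ were odd. Then $h(U')$ would be odd as well, so each side would contain a component with odd sum and would induce a nonbipartite subgraph. This would be an obstruction. Hence both sides of every edge of $T$ have even sum. The complement of a component $W$ is the disjoint union of the branches of $T$ at $W$, and $h(V)$ is even. The claim follows.

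By~\eqref{eq:parity}, every component of $\Gamma$ that has an edge admits an Euler tour of even length. Assign the signs $+1$ and $-1$ alternately to the edges along these tours, and let $s_e$ be the sum of the signs on the copies of $e$. Each passage of a tour through a vertex uses two consecutive edges, which have opposite signs, so $As=0$. Moreover $|s_e|\le|y_e|$ and $s_e\equiv y_e\bmod 2$. The vector $u=(y-s)/2$ is therefore integral, and it satisfies $u\sqsubseteq y$ and $Au=h$.
\end{proof}

\begin{corol}\label{cor:complete}
Let $G$ be the complete graph on $n$ vertices, and let $h(V)$ be even. For $n\le5$, inequality~\eqref{eq:main} holds in the direction $h$ for all log-concave weights. For $n\ge6$, this is the case if and only if all entries of $h$ are even.
\end{corol}

\begin{proof}
Here an obstruction is given by a set $U$ with $3\le|U|\le n-3$ and $h(U)$ odd. There is no such set if $n\le5$ or if all entries of $h$ are even. Otherwise, $n\ge6$ and $h$ has at least two odd entries. If it has at least three, let $U$ consist of three vertices with odd entries. If it has exactly two, let $U$ consist of one of the two corresponding vertices and of two vertices with even entries.
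\end{proof}

\begin{remark}
A connected graph without two vertex-disjoint odd cycles has no obstructions. These are the connected graphs with unimodular incidence matrix (cf.~\cite{GKS}), so this case belongs to the setting of~\cite{LM}.

Theorem~\ref{thm:obstr} also yields directions with odd entries in graphs that are far from unimodular. Suppose that $G$ is obtained by gluing a connected bipartite graph $G_1$ to an arbitrary connected graph $G_2$ at a vertex $c$, and that all odd entries of $h$ are at vertices of $G_1$. In an obstruction, the side avoiding $c$ would be connected and nonbipartite, hence contained in $G_2\smallsetminus\{c\}$, and its sum would be even. So there is no obstruction.
\qede\end{remark}

In the presence of an obstruction, the argument of~\S\ref{S:vpf} still gives an inequality for factors, at the price of additional terms. Call a set $C\subseteq E$ an {\em odd cycle packing\/} if it is the edge set of a family of pairwise vertex-disjoint odd cycles. The empty set is allowed, and a loop counts as an odd cycle. Let $\one_C\in\Zbb^V$ be the indicator vector of the set of vertices covered by $C$, and let $G\smallsetminus C$ be the graph obtained by deleting the edges in $C$.

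\begin{prop}\label{prop:corr}
For every graph $G$ and all $f,h\in\Zbb^V$,
\[
N_G(f-h)\,N_G(f+h)\ \le\ \sum_C N_{G\smallsetminus C}(f-\one_C)^2,
\]
where $C$ ranges over the odd cycle packings of $G$. (The term for $C=\emptyset$ is $N_G(f)^2$.)
\end{prop}

\begin{proof}
For $H\subseteq E$, write $M_H$ for $M_r$, where $r$ is the indicator vector of $H$. Thus $M_H(c)$ counts the assignments $s$ of signs to the edges of $H$ such that $As=c$. Put
\[
S_H=\sum_{C\subseteq H}M_{H\smallsetminus C}(0),
\]
the sum being over odd cycle packings. We prove by induction on $|H|$ that $M_H(2h)\le S_H$.

We may assume that $\alpha=M_H(2h)$ is positive, and then all degrees in $H$ are even. Choose a maximal subset $D\subseteq H$ with $M_D(0)>0$; the empty set has this property. All degrees in $H\smallsetminus D$ are even, so $H\smallsetminus D$ is an edge-disjoint union of cycles. It contains no nonempty closed trail of even length, because alternating signs along such a trail would allow us to enlarge $D$. Hence the cycles are odd and no two of them share a vertex. In other words, $H\smallsetminus D$ is an odd cycle packing, and so $S_H\ge1$.

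Let $\beta_C=M_{H\smallsetminus C}(0)$. In the following sums, $d$ ranges over the nonzero vectors in $\{0,\pm1\}^E$ with $Ad=0$ whose support $E_d$ is contained in $H$. We apply Lemma~\ref{lem:square}, then the induction hypothesis, and then Lemma~\ref{lem:square} again:
\[
\alpha^2-\alpha=\sum_d M_{H\smallsetminus E_d}(2h)
\le\sum_d\ \sum_{C\subseteq H\smallsetminus E_d}M_{H\smallsetminus(C\cup E_d)}(0)
=\sum_{C\subseteq H}(\beta_C^2-\beta_C)\le S_H^2-S_H.
\]
Since $\alpha\ge1$ and $S_H\ge1$, this gives $\alpha\le S_H$.

For $z\in\{0,1,2\}^E$ with $Az=2f$, let $H(z)=\{e : z_e=1\}$. Sorting pairs of factors by the sum $z$ of their indicator vectors, we obtain
\[
N_G(f+h)\,N_G(f-h)=\sum_z M_{H(z)}(2h)\ \le\ \sum_C\ \ \sum_{z\,:\ C\subseteq H(z)}M_{H(z)\smallsetminus C}(0).
\]
Fix $C$. Restriction to $E\smallsetminus C$ identifies the vectors $z$ in the inner sum with the vectors in $\{0,1,2\}^{E\smallsetminus C}$ whose degree vector is $2(f-\one_C)$. The inner sum therefore counts the ordered pairs of $(f-\one_C)$-factors of $G\smallsetminus C$, and the statement follows.
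\end{proof}

Equality can hold in Proposition~\ref{prop:corr} even when $N_G(f)=0$. For two disjoint triangles and $f=h=(1,\dots,1)$, both sides equal $1$.

The weights that defeat an odd direction in Corollary~\ref{cor:complete} force all edges across a cut to be absent. For this reason the corollary does not decide the unweighted problem on the complete graph, which our method does not reach.

\begin{quest}
Let $N(f)$ be the number of simple graphs on $\{1,\dots,n\}$ with degree sequence $f$. Is $N(f)^2\ge N(f-h)\,N(f+h)$ for all $f\in\Zbb^n$ and all $h\in\Zbb^n$ with even sum?
\end{quest}

By Theorem~\ref{thm:II}, the answer is affirmative when all entries of $h$ are even.

\end{document}
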